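# Smoothness and analyticity in time on attractors: general α-contracting semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semiflow $u(t)=S(t)u_0$ on a Banach space which is of class $C^r$, or analytic, in $u_0$, but only continuous in $t$. We prove that the trajectories in a compact invariant set are $C^r$, or analytic, in time as soon as the linearized dynamics contracts the measure of non-compactness. No semilinear structure, smallness or Galerkin decomposition is needed. This settles for all α-contractions a regularity question going back to Hale and Scheurle. A counterexample shows that the mere existence of a compact global attractor is not sufficient. We apply the result to weakly damped Schrödinger equations in any dimension, to waves with nonlinear damping and to nonlinear neutral equations.

## 1. Introduction

Let
$$u(t)=S(t)u_0,\qquad t\ge 0,$$
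be the solution of an autonomous evolution problem in a real Banach space $X$. We fix $r\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic, and we make four assumptions.

(i) $S$ is a continuous local semiflow on an open set $\mathcal U\subset X$. We write $\mathcal U_T$ for the open set of data whose solution exists on $[0,T]$.

(ii) For each $T>0$, the map $u_0\mapsto S(\cdot)u_0$ is of class $C^r$ from $\mathcal U_T$ into $C^0([0,T],X)$.

(iii) $K\subset\mathcal U$ is compact and invariant, that is $S(t)K=K$ for all $t\geq0$.

(iv) There is $T>0$ such that
$$\chi\big(DS(T)(x)\big)<1\quad\text{for all }x\in K .$$
Here $\chi(L)$ is the infimum of the $\theta$ such that the image of the unit ball by the operator $L$ is covered by finitely many balls of radius $\theta$.

When (i) and (ii) hold, we say that $S$ is *of class $C^r$*. This is the usual smooth dependence on the data and involves no derivative in time. Assumption (iv) holds when $DS(T)(x)$ is the sum of a strict contraction and a compact operator, which is the condition used by Mañé [15] to bound the dimension of $K$.

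The equations that we have in mind do not regularize, and most of their solutions are nowhere differentiable in $X$. Our main result says that this never happens on $K$.

**Theorem 1.1.** *Assume (i)–(iv). Every trajectory $u:\mathbb R\to K$ is of class $C^r$. For each integer $1\le k\le r$, there is $C_k$, independent of $u$ and $t$, such that $\|u^{(k)}(t)\|\le C_k$. If $r=\omega$, one can take $C_k=C\,k!\,\rho^{-k}$ with $C,\rho>0$, so that these trajectories extend holomorphically to a common strip.*

*Moreover, every trajectory $u:(-\infty,t_+)\to\mathcal U$ with $\operatorname{dist}(u(t),K)\to0$ as $t\to-\infty$ is of class $C^r$.*

Let $\alpha(B)$ be the Kuratowski measure of non-compactness of a bounded set $B$. A map is an *α-contraction* if it sends bounded sets to bounded sets and multiplies $\alpha$ by at most some $\theta<1$. These maps form the basic class of non-smoothing systems in Hale's theory [10].

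**Corollary 1.2.** *Let $S$ be a global semiflow of class $C^r$ on $X$ such that $S(T)$ is an α-contraction for some $T>0$. Then every trajectory which is bounded on $(-\infty,0]$ is of class $C^r$. If $r=\omega$, each $S(t)$ is one-to-one on the union of these trajectories. In particular, $S$ then induces a group on the global attractor, when this attractor exists.*

The other classical class of [10] is that of the asymptotically smooth semiflows, which includes all those having a compact global attractor. For this larger class, the answer is negative.

**Theorem 1.3.** *There is an analytic semiflow on a Hilbert space which has a compact global attractor containing a nowhere differentiable periodic trajectory.*

In Theorem 1.1, time can be replaced by any continuous symmetry.

**Theorem 1.4.** *Assume (i)–(iv). Let $R$ be a second local semiflow of class $C^r$ on $\mathcal U$, with $R(\sigma)K\subset K$ and $R(\sigma)S(t)=S(t)R(\sigma)$ on $K$ for all $\sigma,t\ge0$. Then, for each $x\in K$, the curve $\sigma\in[0,\infty)\mapsto R(\sigma)x$ is of class $C^r$, with uniform bounds as in Theorem 1.1.*

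Taking translations for $R$ gives regularity in space. A typical example is the weakly damped Schrödinger equation
$$\partial_tu=i\Delta u-\gamma u+i\,g(|u|^2)u+h(x),\qquad x\in\mathbb T^d. \tag{1.1}$$

**Theorem 1.5.** *Let $d\ge1$ and $\gamma>0$, and let $g:\mathbb R\to\mathbb R$ and $h:\mathbb T^d\to\mathbb C$ be real analytic. Let $s_0>d/2$ and $R_0>0$. There is $\rho>0$ such that every solution of (1.1) on $\mathbb R\times\mathbb T^d$ with $\sup_t\|u(t)\|_{H^{s_0}}\le R_0$ extends holomorphically to $\{|\operatorname{Im}t|<\rho,\ |\operatorname{Im}x|<\rho\}$.*

For $d=1$, the analyticity of the attractor is due to Oliver and Titi [18]. For the defocusing cubic equation on $\mathbb T^2$, Goubet [8] proved that the global attractor in $H^1$ is a compact subset of $H^2$. By Theorem 1.5, this attractor consists of analytic functions when $h$ is analytic. We know of no earlier result of this kind for $d\ge2$.

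Time regularity on invariant sets has a long history, surveyed in [10, 19]. It was first obtained for equations which regularize in finite time, see Nussbaum [17] for retarded equations and Foias and Temam [6] for the Navier–Stokes equations. Hale [9] discovered that neutral equations with a linear stable difference operator regularize in infinite time. Hale and Scheurle [12] then studied the general phenomenon for $u'=Lu+N(u)$, assuming that $DN$ is small near the invariant set. Ghidaglia and Temam [7] obtained $C^k$ regularity for damped wave equations, and the quasi-stability estimates of Chueshov and Lasiecka [4] give time derivatives for many second order models.

The closest work to ours is that of Hale and Raugel [11]. They obtain $C^k$ and analytic regularity without smallness, for semilinear equations with a Galerkin decomposition in which the high modes are functions of the low modes. Their method has been applied to unique continuation by Joly and Laurent [13] and adapted to finite time intervals by Laurent and Loyola [14]. All these results use the form of the equation. To our knowledge, it was not known whether contraction of the measure of non-compactness is enough by itself.

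Our proof uses no projection. Let $A(x)=\varepsilon^{-1}\int_0^\varepsilon S(\sigma)x\,d\sigma$ and $G=S(T)-A\circ S(T)$. Every trajectory satisfies
$$u(t)-G\big(u(t-T)\big)=\frac1\varepsilon\int_t^{t+\varepsilon}u(\sigma)\,d\sigma. \tag{1.2}$$
As $\varepsilon\to0$, $DA$ tends to the identity only strongly, but this suffices to remove the compact part of $DS(T)$. Hence $DG$ is small on $K$, and the left-hand side of (1.2) can be inverted in a space of past histories. The right-hand side has one more derivative than $u$, and (1.2) becomes an ordinary differential equation.

Two ingredients are borrowed. Averaging along the orbits is the device of Bochner and Montgomery [2] for finite-dimensional group actions, see also Chernoff and Marsden [3]. Analyticity through a differential equation in a space of trajectories is used in [11], and the determining forms of [5] are related. What is new is their combination with (iv) through (1.2).

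Let us comment on the range of the results.

- The exponent $r$ is optimal. It suffices to conjugate the rotation flow of the plane by a $C^r$ diffeomorphism whose restriction to a circle is not $C^{r+1}$.
- Periodic and quasi-periodic forces are covered by adding their phases as unknowns. A finite number of additional variables does not affect (iv).
- Quasilinear hyperbolic equations are not covered, since (ii) generally fails for them.
- In the applications, the existence of the bounded trajectories is an assumption. We do not construct attractors here.

Section 2 collects standard tools. Section 3 contains the reduction to a differential equation, from which Section 4 deduces Theorems 1.1 and 1.4 and Corollary 1.2. The counterexample is built in Section 5, and Section 6 deals with analyticity in space. Sections 7 to 9 treat the three applications.

## 2. Notations and basic facts

We write $B_X$ for the unit ball and $K_\delta=\{x\in X:\operatorname{dist}(x,K)<\delta\}$. We use the elementary properties
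$$\chi(L_1L_2)\le\chi(L_1)\chi(L_2),\qquad |\chi(L_1)-\chi(L_2)|\le\|L_1-L_2\|, \tag{2.1}$$
and the fact that a compact perturbation does not change $\chi$.

The complexification $X_{\mathbb C}$ carries the norm $\|x+iy\|=\sup_\varphi\|x\cos\varphi+y\sin\varphi\|$. With this choice, a real operator and its complexification have the same norm. A map is analytic if it extends holomorphically to a complex ball around each point. Two balls with real centers meet in a convex set which is empty or contains real points, so these local extensions agree. Consequently, a map which is analytic near a compact set $K$ has a bounded holomorphic extension to
$$K_\delta^{\mathbb C}=\{z\in X_{\mathbb C}:\operatorname{dist}(z,K)<\delta\}$$
for small $\delta$.

**Lemma 2.1.** *Let $Z$ be a compact space, let $W\subset X$ be open and let $H$ be a $C^r$ map from $W$ into a Banach space $Y$. Then $U\mapsto H\circ U$ is of class $C^r$ from $C^0(Z,W)$ into $C^0(Z,Y)$, and its derivatives are computed pointwise. The same holds for holomorphic maps.*

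*Proof.* The range of $U$ is compact. Thus, for $k\le r$, $\|D^kH(x+h)-D^kH(x)\|$ tends to $0$ with $\|h\|$, uniformly for $x\in U(Z)$. Taylor's formula gives the result for $r\le\infty$, and the same argument gives complex differentiability for holomorphic $H$. For $r=\omega$, we apply this to the extension of $H$ near $U(Z)$. ∎

**Lemma 2.2.** *Let $L$ generate a strongly continuous semigroup on $X$ and let $N:\mathcal U\to X$ be of class $C^r$. The mild solutions of $u'=Lu+N(u)$ define a local semiflow of class $C^r$, whose derivative is the solution operator of the linearized equation.*

*Proof.* Local existence and uniqueness are classical. By Lemma 2.1, the map
$$(u_0,u)\mapsto u(t)-e^{tL}u_0-\int_0^te^{(t-s)L}N(u(s))\,ds$$
is of class $C^r$ from $X\times C^0([0,T],\mathcal U)$ into $C^0([0,T],X)$. Its derivative in $u$ is the identity minus a Volterra operator, hence is invertible. The implicit function theorem applies. ∎

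**Lemma 2.3.** *Let $L$ be a bounded operator on a separable Hilbert space. If $\limsup\|Lv^j\|\le\theta$ for every sequence of unit vectors $v^j\rightharpoonup0$, then $\chi(L)\le\theta$.*

*Proof.* Let $Q_j$ be the orthogonal projection which removes the first $j$ vectors of an orthonormal basis. We have $\chi(L)\le\|LQ_j\|$. It remains to choose a unit vector $v^j$ in the range of $Q_j$ with $\|Lv^j\|\ge\|LQ_j\|-1/j$. ∎

Finally, for $s>d/2$, $H^s(\mathbb T^d)$ is a Banach algebra in which the spectrum of a function is its range. By the holomorphic functional calculus, $w\mapsto g(w)$ is analytic on $H^s(\mathbb T^d,\mathbb R)$ for any real analytic $g$.

## 3. Averaging and reduction to an ordinary differential equation

In this section, $K\subset X$ is compact and $R$ is a local semiflow of class $C^r$ on a neighborhood of $K$. We fix $\tau>0$ such that $R(\sigma)$ is defined near $K$ for $\sigma\in[0,\tau]$, and we set
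$$M=\sup\{\|DR(\sigma)(x)\|:\ \sigma\in[0,\tau],\ x\in K\}.$$
This number is finite by (ii) and by compactness. We also consider a map $F$, of class $C^r$ near $K$, such that
$$F(K)\subset K\qquad\text{and}\qquad\chi(DF(x))<\theta:=\frac1{8(1+M)}\quad\text{for all }x\in K. \tag{3.1}$$

Let $\mathcal X$ be the Banach space of the sequences $U=(U_n)_{n\ge0}$ in $X$ with relatively compact range, endowed with the supremum norm. It coincides with $C^0(\beta\mathbb N,X)$, where $\beta\mathbb N$ is the Stone–Čech compactification, so Lemma 2.1 applies to it.

**Proposition 3.1.** *Under the above assumptions, there is $\delta>0$ with the following property. Let $I$ be an interval and let $u_n:I\to X$, $n\geq0$, be trajectories of $R$ which take their values in a common compact subset of $K_\delta$ and satisfy*
$$u_n=F\circ u_{n+1}\quad\text{for all }n\ge0. \tag{3.2}$$
*Then $U=(u_n):I\to\mathcal X$ is of class $C^r$.*

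*If the $u_n$ take their values in $K$, then $\|U^{(k)}\|\le C_k$ for $1\le k\le r$, with constants depending only on $K$, $R$ and $F$. If moreover $r=\omega$, one can take $C_k=C\,k!\,\rho^{-k}$.*

We divide the proof into four steps.

**• Step 1: averaging removes the compact part.**

For $0<\varepsilon\le\tau/2$, we define near $K$ the $C^r$ maps
$$A(x)=\frac1\varepsilon\int_0^\varepsilon R(\sigma)x\,d\sigma,\qquad B(x)=\frac{R(\varepsilon)x-x}{\varepsilon},\qquad G=F-A\circ F .$$
We have $\|DA\|\le M$ on $K$. Fix $v\in X$. The map $y\mapsto DR(\cdot)(y)v$ is continuous from $K$ into $C^0([0,\tau],X)$, so its image is compact, hence equicontinuous. Since $DR(0)(y)v=v$, we obtain
$$\sup_{y\in K}\|v-DA(y)v\|\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{3.3}$$

For each $x\in K$, the set $DF(x)B_X$ is covered by finitely many balls of a radius smaller than $\theta$. As $DF$ is norm continuous, the balls with the same centers and radius $\theta$ cover $DF(x')B_X$ for $x'$ close to $x$. By compactness of $K$, there are $v_1,\dots,v_p\in X$ such that
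$$DF(x)B_X\subset\bigcup_{i=1}^p(v_i+\theta B_X)\qquad\text{for all }x\in K .$$
We fix $\varepsilon$ so that the supremum in (3.3) is at most $1/8$ for $v=v_1,\dots,v_p$. Since $DG(x)=\big(\mathrm{Id}-DA(F(x))\big)DF(x)$ and $F(x)\in K$, we get
$$\|DG(x)\|\le\frac18+(1+M)\theta=\frac14\qquad\text{for all }x\in K .$$

We now choose $\delta>0$ and $b\ge1$ such that $R(2\varepsilon)$ and $G$ are defined on $K_\delta$ and
$$\|DG\|\le\tfrac12,\qquad\|B\|\le b\qquad\text{on }K_\delta. \tag{3.4}$$
If $r=\omega$, we decrease $\delta$ so that $G$ and $B$ extend holomorphically to $K_\delta^{\mathbb C}$, with the same bounds.

**• Step 2: a vector field on the space of histories.**

On the open set $\mathcal O=\{U\in\mathcal X:\sup_n\operatorname{dist}(U_n,K)<\delta\}$, we define
$$\Psi(U)_n=U_n-G(U_{n+1}),\qquad \mathcal B(U)_n=B(U_n).$$
By Lemma 2.1, $\Psi$ and $\mathcal B$ are of class $C^r$ from $\mathcal O$ into $\mathcal X$. Moreover,
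$$(D\Psi(U)W)_n=W_n-DG(U_{n+1})W_{n+1}.$$
Thus (3.4) gives $\|\mathrm{Id}-D\Psi(U)\|\le1/2$, and $D\Psi(U)$ has an inverse of norm at most $2$. The vector field
$$\mathcal V(U)=D\Psi(U)^{-1}\mathcal B(U)$$
is bounded by $2b$ and is of class $C^{r-1}$ on $\mathcal O$, where $r-1=r$ if $r\in\{\infty,\omega\}$. If $r=\omega$, the same formula defines a holomorphic field, bounded by $2b$, on the set of complex sequences with relatively compact range and $\sup_n\operatorname{dist}(U_n,K)<\delta$.

**• Step 3: the histories are integral curves.**

Let $(u_n)$ be as in the statement and let $K'\subset K_\delta$ be a compact set containing their values. Since $R$ is uniformly continuous on $[0,\varepsilon]\times K'$, the curve $U:I\to\mathcal O$ is continuous. By (3.2) and the definition of $G$,
$$\Psi(U(\sigma))_n=u_n(\sigma)-F(u_{n+1}(\sigma))+A\big(F(u_{n+1}(\sigma))\big)=A(u_n(\sigma)).$$
For $x\in K_\delta$ and $0\le h\le\varepsilon$, the semigroup law gives
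$$A(R(h)x)-A(x)=\frac1\varepsilon\int_0^h\big(R(s+\varepsilon)x-R(s)x\big)\,ds=\int_0^hB(R(s)x)\,ds .$$
Taking $x=u_n(\sigma)$, with $\sigma$ and $\sigma+h$ in $I$, we find
$$\Psi(U(\sigma+h))-\Psi(U(\sigma))=\int_\sigma^{\sigma+h}\mathcal B(U(s))\,ds .$$
Therefore $\Psi\circ U$ is of class $C^1$. By Step 2 and the inverse function theorem, $\Psi$ is a local $C^1$ diffeomorphism. As $U$ is continuous, it is of class $C^1$ too, and the chain rule yields
$$U'(\sigma)=\mathcal V(U(\sigma)). \tag{3.5}$$

**• Step 4: regularity and uniform bounds.**

A solution of a differential equation with a $C^{r-1}$ field is of class $C^r$. This proves the first assertion.

Assume now that the $u_n$ take their values in $K$. Differentiating (3.5), we express $U^{(k)}$ by a universal formula involving $D\Psi(U)^{-1}$ and the derivatives of $G$ and $B$ of order at most $k$ at points of $K$. All of them are bounded, which gives $C_k$.

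If $r=\omega$, the field $\mathcal V$ is holomorphic and bounded by $2b$ on the complex ball of center $U(\sigma)$ and radius $\delta$. By Cauchy's estimate, it is $4b/\delta$-Lipschitz on the ball of radius $\delta/2$. Picard's iteration provides a holomorphic solution of (3.5) on the disk $|z-\sigma|<\rho:=\delta/(8b)$, with values in this smaller ball. It coincides with $U$ at the points of $I$. Thus $\|U^{(k)}(\sigma)\|\le\delta\,k!\,\rho^{-k}$. ∎

## 4. Regularity of the trajectories: proofs of Theorems 1.1 and 1.4

By (iv), (2.1) and the compactness of $K$, the number $\kappa=\max_{x\in K}\chi(DS(T)(x))$ is smaller than $1$. The chain rule and the invariance of $K$ give
$$\chi(DS(mT)(x))\le\kappa^m\qquad\text{for }x\in K,\ m\ge1 .$$
Hence, for any given $R$, the map $F=S(T_1)$ satisfies (3.1) if $T_1$ is a large enough multiple of $T$.

*Proof of Theorem 1.1.* We take $R=S$ and $u_n(\sigma)=u(\sigma-nT_1)$, so that (3.2) holds. If $u$ takes its values in $K$, Proposition 3.1 with $I=\mathbb R$ gives the regularity and the bounds.

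Assume only that $u(t)$ approaches $K$ as $t\to-\infty$. For $t_0$ negative enough, $u((-\infty,t_0])$ has compact closure in $K_\delta$. Proposition 3.1 shows that $u$ is of class $C^r$ on $(-\infty,t_0)$. Near any other time, we write $u(t)=S(s)u(t-s)$ with $s$ large and fixed, and we use that $S(s)$ is of class $C^r$. ∎

*Proof of Theorem 1.4.* Let $x_0=x\in K$. Since $F(K)=K$, there are $x_n\in K$ with $F(x_{n+1})=x_n$. The curves $u_n(\sigma)=R(\sigma)x_n$ stay in $K$, and they satisfy (3.2) because $R$ and $F$ commute on $K$. We apply Proposition 3.1 with $I=[0,\infty)$. ∎

*Proof of Corollary 1.2.* Let $\theta<1$ be the constant of the α-contraction $S(T)$. The bounded set $E=u((-\infty,0])$ satisfies $E\subset S(T)E$. Thus $\alpha(E)\le\theta\alpha(E)$, and $E$ is relatively compact. The set $K$ of the limit points of $u(t)$ as $t\to-\infty$ is then compact and invariant, and $\operatorname{dist}(u(t),K)\to0$.

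To check (iv), we recall an argument of Nussbaum [16]. If $L=DS(T)(x)$ and $E'$ is bounded, then
$$\eta LE'\subset S(T)(x+\eta E')-S(T)x+o(\eta)B_X\qquad\text{as }\eta\to0^+ .$$
Dividing by $\eta$ and passing to the limit, we get $\alpha(LE')\le\theta\alpha(E')$. By the chain rule,
$$\chi(DS(mT)(x))\le\alpha\big(DS(mT)(x)B_X\big)\le2\theta^m,$$
which is smaller than $1$ for large $m$. Theorem 1.1 applies.

If $r=\omega$, two such trajectories which meet at some time coincide afterwards. Being analytic on $\mathbb R$, they are equal. ∎

## 5. A rough attractor: proof of Theorem 1.3

Let $X$ be the space of square summable complex sequences $(z_n)_{n\ge1}$, seen as a real Hilbert space. We set $T_n(z)=\sum_{k\ge n}|z_k|^2$ and we consider
$$z_n'=in\,z_n+\Big(\frac1n-T_n(z)\Big)z_n,\qquad n\ge1. \tag{5.1}$$
The first term generates a unitary group and the second one is a continuous polynomial map of $X$. By Lemma 2.2, (5.1) defines an analytic local semiflow.

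We have $\sum_{k\ge n}T_k|z_k|^2=\sum_{j\ge k\ge n}|z_j|^2|z_k|^2\ge T_n^2/2$. Hence, along a solution,
$$T_n'=2\sum_{k\ge n}\Big(\frac1k-T_k\Big)|z_k|^2\le\frac2nT_n-T_n^2 .$$
The function $2/n+1/t$ is a supersolution which is infinite at $t=0$. Therefore
$$T_n(z(t))\le\frac2n+\frac1t\qquad\text{for all }t>0,\ n\ge1,$$
whatever the initial data. With $n=1$, this shows that the semiflow is global and has a bounded absorbing set. With $n$ large, it shows that $(S(t_j)z^j)$ is relatively compact whenever $t_j\to+\infty$. So there is a compact global attractor [10], and it contains all the periodic trajectories.

Now set
$$z_n(t)=\frac{e^{int}}{\sqrt{n(n+1)}} .$$
We have $T_n(z(t))=1/n$, so $z$ is a $2\pi$-periodic solution of (5.1). For small $h>0$,
$$\|z(t+h)-z(t)\|^2\ge\sum_{1/h\le n\le2/h}\frac{4\sin^2(nh/2)}{n(n+1)}\ge c\,h$$
with $c>0$. Thus $z$ is nowhere differentiable. ∎

## 6. Analyticity in space on the torus

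Let $X$ be a finite product of Sobolev spaces on $\mathbb T^d$, and let $\tau_au=u(\cdot+a)$. We consider
$$u'=Lu+N(u)+h, \tag{6.1}$$
where $L$ generates a strongly continuous semigroup and $N:X\to X$ is analytic. We assume that $L$ and $N$ commute with the translations and that $h$ is a real analytic function of $x$.

**Proposition 6.1.** *Let $K$ be a compact invariant set of (6.1) which satisfies (iv). There is $\rho>0$ such that every trajectory $u:\mathbb R\to K$ extends holomorphically to $\{|\operatorname{Im}t|<\rho,\ |\operatorname{Im}x|<\rho\}$.*

*Proof.* We treat the translations of the force as parameters, in the spirit of Angenent [1]. The Fourier coefficients $\hat h_k$ decay exponentially. So
$$h_\zeta=\sum_k\hat h_k\,\zeta^ke^{ik\cdot x}$$
is an analytic $X$-valued function of $\zeta\in\mathbb C^d$ in a rotation invariant neighborhood of $\{|\zeta_1|=\dots=|\zeta_d|=1\}$. For real-valued components, we take the real part of this sum. We have $h_{e^{ia}}=\tau_ah$, where $e^{ia}=(e^{ia_1},\dots,e^{ia_d})$.

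By Lemma 2.2, the system
$$u'=Lu+N(u)+h_\zeta,\qquad\zeta'=0$$
defines an analytic local semiflow. The set $\tilde K=\{(\tau_ax,e^{ia}):x\in K,\ a\in\mathbb T^d\}$ is compact and invariant. It satisfies (iv), because the translations are isometries and the variable $\zeta$ only adds operators of finite rank.

For $1\le j\le d$, let $R_j(\sigma)$ translate $u$ by $\sigma$ in the variable $x_j$ and multiply $\zeta_j$ by $e^{i\sigma}$. This linear flow preserves $\tilde K$ and commutes with the semiflow on $\tilde K$. Theorems 1.1 and 1.4 give constants $C,\rho_1>0$ such that
$$\|\partial_t^mu(t)\|_X+\|\partial_{x_j}^mu(t)\|_X\le C\,m!\,\rho_1^{-m}\qquad\text{for all }m,j,t .$$

Consequently, the Fourier coefficients $\hat u_k(t)$ extend holomorphically to $|\operatorname{Im}t|\le\rho_1/2$, with a bound independent of $k$. On the real axis, they are $O(e^{-c|k|})$ for some $c>0$. By the three lines theorem, they are $O(e^{-c|k|/2})$ for $|\operatorname{Im}t|\le\rho_1/4$. The Fourier series of $u$ thus converges uniformly for $|\operatorname{Im}t|\le\rho_1/4$ and $|\operatorname{Im}x|\le c/4$. ∎

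## 7. Application 1: the weakly damped Schrödinger equation

In this section, we prove Theorem 1.5. We fix $s\in(d/2,s_0)$ and we see $X=H^s(\mathbb T^d,\mathbb C)$ as a real Hilbert space. Its norm is $\|\Lambda^s\cdot\|_{L^2}$, where $\Lambda=(1-\Delta)^{1/2}$. Equation (1.1) is of the form (6.1).

Let $K$ be the closure in $X$ of the union of the ranges of the solutions considered in Theorem 1.5. It is compact by Rellich's theorem. By continuity of the semiflow, a solution starting in $K$ stays in $K$, hence is global. The compact set $S(t)K$ contains a dense subset of $K$, so $S(t)K=K$. By Proposition 6.1, it only remains to check (iv).

**Lemma 7.1.** *For all $x\in K$ and $T>0$, we have $\chi(DS(T)(x))\le e^{-\gamma T}$.*

*Proof.* Let $u(t)=S(t)x$. If $v$ solves the linearized equation, then $w=e^{\gamma t}v$ solves
$$\partial_tw=i\Delta w+i\,a\,w+i\,b\,\overline w, \tag{7.1}$$
where $a=g(|u|^2)+g'(|u|^2)|u|^2$ is real and $b=g'(|u|^2)u^2$. We have to show that the solution operator of (7.1) satisfies $\chi\le1$.

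This operator depends continuously, in norm, on $a,b\in C^0([0,T],H^s)$. By (2.1), we may therefore assume that $a$ and $b$ are trigonometric polynomials in $x$ with $C^1$ coefficients in $t$, the function $a$ being still real.

Let $w^j$ be solutions whose initial data are unit vectors converging weakly to $0$. They are bounded in $C^0([0,T],H^s)$, and $w^j(t)\to0$ in $H^{s-1}$ for each $t$. The functions $z^j=\Lambda^sw^j$ solve (7.1) with the source term
$$f^j=i[\Lambda^s,a]w^j+i[\Lambda^s,b]\overline{w^j}.$$
Since $\|f^j\|_{L^2}\le C\|w^j\|_{H^{s-1}}$, this term tends to $0$ in $L^1([0,T],L^2)$. As $a$ is real, we get
$$\|z^j(T)\|_{L^2}^2-1=2\operatorname{Re}\int_0^T\!\!\int_{\mathbb T^d}i\,b\,\big(\overline{z^j}\big)^2\,dx\,dt+o(1). \tag{7.2}$$

We write $z^j=\sum_kc^j_k(t)e^{-i|k|^2t}e^{ik\cdot x}$. By the equation, the sequences $(c_k^j)_k$ are bounded in $C^1([0,T],\ell^2)$, and $c^j_k(t)\to0$ for each $k$ and $t$. The integral in (7.2) is a finite sum, over $m\in\mathbb Z^d$, of terms
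$$\sum_k\int_0^T\beta_m(t)\,\overline{c^j_k(t)}\;\overline{c^j_{m-k}(t)}\;e^{i(|k|^2+|m-k|^2)t}\,dt$$
with $\beta_m$ of class $C^1$. For $|k|>n$, the frequency in the exponential exceeds $n^2$. An integration by parts and the Cauchy–Schwarz inequality bound this part of the sum by $Cn^{-2}$, uniformly in $j$. The finitely many terms with $|k|\le n$ tend to $0$ by dominated convergence.

Hence $\|w^j(T)\|_{H^s}\to1$, and Lemma 2.3 concludes the proof. ∎

## 8. Application 2: waves with nonlinear damping

We now consider
$$\partial_{tt}^2u+g(\partial_tu)=\Delta u-f(u)+h(x),\qquad x\in\mathbb T^d. \tag{8.1}$$
The nonlinear term $g(\partial_tu)$ is neither small nor compact, and it is responsible for all the dissipation.

**Theorem 8.1.** *Let $f$, $g$ and $h$ be real analytic and real-valued, with $g'>0$ on $\mathbb R$. Let $s_0>d/2$ and $R_0>0$. There is $\rho>0$ such that every solution of (8.1) on $\mathbb R\times\mathbb T^d$ with*
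$$\sup_t\|(u,\partial_tu)(t)\|_{H^{s_0+1}\times H^{s_0}}\le R_0$$
*extends holomorphically to $\{|\operatorname{Im}t|<\rho,\ |\operatorname{Im}x|<\rho\}$.*

*Proof.* We take $X=H^{s+1}\times H^s$ with $s\in(d/2,s_0)$ and we define $K$ as in Section 7. Again, only (iv) has to be checked. Along a trajectory in $K$, the linearized equation is
$$\partial^2_{tt}v+a\,\partial_tv+\Lambda^2v=b\,v,\qquad a=g'(\partial_tu),\quad b=1-f'(u).$$
Since $K$ is bounded in $L^\infty\times L^\infty$, we have $a\ge a_0$ for some $a_0>0$ depending only on $K$. By mollification and (2.1), we may assume that $a$ and $b$ are smooth in $x$, with $a\ge a_0$.

Consider a sequence of solutions whose initial data are unit vectors converging weakly to $0$. We omit its index, and we write $o(1)$ for functions of $t\in[0,T]$ which are uniformly bounded and tend to $0$ pointwise. The function $z=\Lambda^sv$ satisfies
$$\partial_{tt}^2z+a\,\partial_tz+\Lambda^2z=\Lambda^s(bv)-[\Lambda^s,a]\partial_tv .$$
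By Rellich's theorem, the $L^2$ norms of $z$ and of the right-hand side are $o(1)$. We set $E=\|\partial_tz\|_{L^2}^2+\|\Lambda z\|_{L^2}^2$ and $P=\langle z,\partial_tz\rangle_{L^2}$, so that $P=o(1)$. We have
$$E'\le-2a_0\|\partial_tz\|_{L^2}^2+o(1),\qquad P'=\|\partial_tz\|_{L^2}^2-\|\Lambda z\|_{L^2}^2+o(1).$$
It follows that $(E+a_0P)'\le-a_0(E+a_0P)+o(1)$, and thus that $\limsup E(T)\le e^{-a_0T}$. Lemma 2.3 gives $\chi(DS(T))\le e^{-a_0T/2}$ on $K$. ∎

## 9. Application 3: neutral equations with a nonlinear difference operator

Our last example is not semilinear, and its phase space $X=C^0([-1,0],\mathbb R^n)$ is not reflexive. With the usual notation $x_t=x(t+\cdot)\in X$, we consider
$$\frac d{dt}\Big[x(t)-g\big(x(t-d_1),\dots,x(t-d_m)\big)\Big]=f(x_t). \tag{9.1}$$
The delays $d_j$ belong to $(0,1]$, and the maps $g:\mathbb R^{nm}\to\mathbb R^n$ and $f:X\to\mathbb R^n$ are of class $C^r$. Along a solution, we set $A_j(t)=\partial_jg(x(t-d_1),\dots,x(t-d_m))$.

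**Theorem 9.1.** *Let $K$ be a compact invariant set of (9.1). Assume that there are $C,a>0$ such that, along each trajectory in $K$, the continuous solutions of*
$$y(t)=\sum_jA_j(t)\,y(t-d_j),\qquad t\ge0, \tag{9.2}$$
*satisfy $\|y_t\|\le Ce^{-at}\|y_0\|$. Then the conclusions of Theorem 1.1 hold. If $r=\omega$, the semiflow is one-to-one on $K$.*

The assumption holds for example if $\sum_j\|\partial_jg\|<1$ on $K$.

*Proof.* Local existence and uniqueness follow from the method of steps. The solution with data $\varphi$ is characterized by $x_0=\varphi$ and
$$x(t)-g\big((x(t-d_j))_j\big)=\varphi(0)-g\big((\varphi(-d_j))_j\big)+\int_0^tf(x_s)\,ds .$$
We take as unknown the function $x-\varphi(0)$ on $[0,T]$, which vanishes at $0$. By Lemma 2.1, the equation is of class $C^r$ in this unknown and in $\varphi$. Its derivative in the unknown is the identity minus an operator which is a strict contraction for the norm $\sup_te^{-\lambda t}|y(t)|$, if $\lambda$ is large. The implicit function theorem gives (i) and (ii).

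Along a trajectory in $K$, the solution $y$ of the linearized equation with data $\psi$ satisfies
$$y(t)-\sum_jA_j(t)y(t-d_j)=k(t):=\ell(\psi)+\int_0^tDf(x_s)y_s\,ds,$$
where $\ell(\psi)=\psi(0)-\sum_jA_j(0)\psi(-d_j)$. By Ascoli's theorem, the operator $\psi\mapsto k\in C^0([0,T],\mathbb R^n)$ is compact.

Let $\eta:[-1,0]\to[0,1]$ be continuous, with $\eta(0)=1$ and $\eta(-d_j)=0$ for all $j$. The function $\psi-\eta\,\ell(\psi)$ belongs to the kernel of $\ell$, so it is the initial value of a continuous solution $y^1$ of (9.2). The remainder $y^2=y-y^1$ solves the difference equation with right-hand side $k$ and initial value $\eta\,k(0)$. It depends linearly and continuously on $k$, so $\psi\mapsto y^2_T$ is compact. Therefore
$$\chi(DS(T))\le C(1+\|\ell\|)\,e^{-aT}.$$
Since $\|\ell\|$ is bounded on $K$, (iv) holds for large $T$ and Theorem 1.1 applies. Injectivity follows from analyticity, as in Corollary 1.2. ∎
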